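\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\pma}{pm}
\DeclareMathOperator{\Var}{Var}

\title{Random perfect matchings in regular graphs with a small spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected $d$-regular graph of even order $n$ with spectral gap $\gamma$, and suppose that $\eps=\log(2n/d)/(\gamma d)$ is small. We show that a uniformly random perfect matching contains any given edge with probability $(1+O(\eps))/d$, and we prove a corresponding Poisson approximation for its intersection with a sparse subgraph. All constants are absolute, and $\eps$ is the correct order of the error. This removes the assumptions of linear degree and robust expansion from theorems of Granet and Joos. For linear degree, the edges are asymptotically independent with probability $1/d$ if and only if $\gamma d\to\infty$.
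\end{abstract}

\maketitle

\section{Introduction}

Kahn and Kim~\cite{KK} showed that a uniformly random matching of a regular graph of large degree treats all vertices almost alike, whatever the graph. Nothing so general holds for the edges of a uniformly random \emph{perfect} matching $M$. Even in a regular bipartite graph, one edge may lie in all but an exponentially small proportion of the perfect matchings~\cite{ACFK}.

Granet and Joos~\cite{GJ} obtained a positive result for $d$-regular robust expanders on $n$ vertices with $d=\Omega(n)$. They proved that $\bP[e\in M]=(1+o(1))/d$ for every edge $e$. They also proved that $|M\cap E(N)|$ is asymptotically Poisson with parameter $e(N)/d$ if $N$ is a matching or a spanning $r$-regular subgraph with $r\le n^{1/50}$. This answered questions of Spiro and Surya~\cite{SS}. How much density and how much expansion do these statements really need?

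We show that a single parameter accounts for both. Let $G$ be a connected $d$-regular graph on $n\ge4$ vertices, bipartite or not, and let $A$ be its adjacency matrix divided by $d$. The \emph{spectral gap} $\gamma$ is the minimum of $1-|\mu|$ over the eigenvalues $\mu\ne\pm1$ of $A$. Put
\[
\eps:=\frac{\log(2n/d)}{\gamma d}.
\]

\begin{thm}\label{thm:edge}
There is an absolute constant $C$ such that every connected $d$-regular graph $G$ of even order with $\eps\le1/C$ has a perfect matching, and
\[
\bP[e\in M]=(1\pm C\eps)\,d^{-1}\qquad\text{for every }e\in E(G).
\]
More generally, $\bP[Q\subseteq M]=\exp(\pm Cq^2\eps)\,d^{-q}$ for every matching $Q$ in $G$ with $q\le 1/(C\eps)$ edges.
\end{thm}

Write $d_{\rm TV}$ for the total variation distance and $\Po(\lambda)$ for the Poisson distribution with mean $\lambda$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every connected $d$-regular graph $G$ with a perfect matching. If $N\subseteq G$ has maximum degree $r\ge1$ and $\lambda:=e(N)/d$, then
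\[
d_{\rm TV}\big(|M\cap E(N)|,\Po(\lambda)\big)\le C\big(r+\sqrt\lambda\big)\eps.
\]
\end{thm}

The robust expanders of~\cite{GJ} have $\gamma=\Omega(1)$, by \cite[Lemma~2.4]{GJ}. For them our errors are $O(1/n)$ and $O(r/n)$, so every $r=o(n)$ is allowed. However, neither $d/n$ nor $\gamma$ has to be bounded below. For linear degree, the gap may be almost as small as $1/n$, and this gives a characterisation.

\begin{thm}\label{thm:dense}
Fix $\delta>0$. Consider a sequence of connected $d$-regular graphs with perfect matchings, where $n\to\infty$ and $d\ge\delta n$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\gamma d\to\infty$.
\item[(ii)] For each fixed $q$, we have $\bP[Q\subseteq M]=(1+o(1))d^{-q}$ uniformly over all matchings $Q$ with $q$ edges.
\end{enumerate}
\end{thm}

If instead $\gamma$, $r$ and $\lambda$ are fixed, our errors tend to zero as soon as $d/\log n\to\infty$. The theorem of Kahn and Kim might suggest that $d\to\infty$ is enough. This is false, and in fact all three factors in $\eps$ are needed simultaneously.

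\begin{thm}\label{thm:sharp}
There are $c,C>0$ with the following property. Let $k,t\ge C$ and $\lambda\ge1$ be integers, let $d:=3kt$, and let $m\ge(\lambda d)^7$. Each of the following occurs in some connected $d$-regular graph which has a perfect matching, order between $m/5$ and $m$, and $c/t\le\gamma\le C/t$.
\begin{enumerate}
\item[(i)] Some edge $e$ satisfies $\bP[e\in M]\le \exp(-c\eps)\,d^{-1}$.
\item[(ii)] Some matching $N$ with $\lambda d$ edges satisfies $d_{\rm TV}(|M\cap N|,\Po(\lambda))\ge c\min\{1,\sqrt\lambda\,\eps\}$.
\end{enumerate}
\end{thm}

The closest related results that we know of assume a fixed amount of expansion. Ab\'ert, Csikv\'ari, Frenkel and Kun~\cite{ACFK} proved that $\bP[e\in M]\ge n^{-O(1)}$ in bipartite expanders of bounded degree. Ebrahimnejad, Nagda and Oveis Gharan~\cite{ENO} bounded the ratio of near-perfect to perfect matchings in regular graphs with $\gamma\ge10/11$. McCullagh~\cite{McC} and Yi~\cite{Yi} gave precise estimates for permanents and hafnians of dense matrices with a constant gap.

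\bigskip

We now outline the proof. The switchings of~\cite{GJ} use alternating paths long enough for a random walk to mix. When $\gamma$ is small, such a walk may intersect itself many times, so we argue differently. Delete a vertex $z$ and take a random matching that misses just one further vertex, the \emph{hole}. It suffices to show that the hole is almost uniformly distributed. The hole can be moved by exchanging one edge for another, as in the Markov chain of Broder~\cite{Bro} and Jerrum and Sinclair~\cite{JS}. This gives an exchangeable pair in the sense of Stein~\cite{Ste}.

If the matching did not change during these moves, the hole would perform a random walk with uniform stationary distribution. We use the Green's function of this walk as a test function. The error caused by the change of the matching is controlled by an effective resistance, which can be of order $1/(\gamma d)$ but is of order $1/d$ on average. The main difficulty is that we cannot simply average, since the test function and the hole are dependent. We overcome this by adding the resistance to the walk as a potential. The error term then reappears with a large coefficient on the other side of the estimate, and can be absorbed.

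\section{Proof}

After fixing notation, we study resistances and Green's functions for a fixed matching. We then prove the ratio estimates (Lemma~\ref{lm:ratio}) and deduce Theorems~\ref{thm:edge} and~\ref{thm:main}. The last two subsections deal with optimality.

\subsection{Notation}

We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ if $x\lesssim y\lesssim x$. The Euclidean norm is $\|\cdot\|$, the unit vector at $v$ is $\delta_v$, and $x_\pm:=\max\{\pm x,0\}$. Inequalities between matrices are entrywise.

We prove Theorems~\ref{thm:edge} and~\ref{thm:main} for weighted graphs. Until the end of Section~\ref{sec:deduce}, $A$ is any symmetric matrix on a set $V$ of even size $n$, with zero diagonal, entries in $[0,1/d]$, row sums $1$, and connected support graph $G$. Define $\gamma$ and $\eps$ as before, and assume that $\eps$ is below a small absolute constant. The weight of a matching is the product of its entries $A(e)$. Random matchings are chosen in proportion to their weight, and $\pma(\cdot)$ is the total weight of the perfect matchings. We fix $r\ge1$ and $N\subseteq E(G)$ such that the edges of $N$ at each vertex have total weight at most $r/d$.

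The \emph{classes} of $G$ are its two colour classes if it is bipartite. Otherwise $V$ is the only class. Let $n_*\ge d$ be the size of a class, and let $\Pi$ be the projection that averages over each class. Thus $\Pi$ commutes with $A$, and $A(I-\Pi)$ has operator norm $1-\gamma$. Two distinct vertices are \emph{compatible} unless $G$ is bipartite and they lie in the same class. Put
\[
\Lambda:=\log(2n/d),\qquad \kappa:=\frac1{\gamma d},\qquad \ell:=\frac{20\Lambda}{\gamma}.
\]
We often use that $1/d\le\kappa\lesssim\eps$, that $\ell/d=20\eps$, and that $\ell/n\lesssim\kappa\lesssim\ell/d$.

\subsection{Resistances}

For $\phi\colon V\to\mathbb R$ let
\[
\cE(\phi):=\ip{\phi}{(I-A^2)\phi}=\sum_{u,w}A(u,w)\big(\phi(w)-A\phi(u)\big)^2,
\]
and note that $\cE(A\phi)\le\cE(\phi)$. Let $\Delta:=I-A^2+\Pi/\ell$ and $\|\phi\|_\Delta^2:=\ip\phi{\Delta\phi}\ge\|\phi\|^2/\ell$. Define $\ip\alpha\beta_*:=\ip{A\alpha}{\Delta^{-1}A\beta}$, with associated seminorm $\|\cdot\|_*$. Since $\|A\delta_u\|^2\le1/d$, we have
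\begin{equation}\label{eq:dual}
\|\delta_u\|_*^2\le\kappa+\ell/n_*\lesssim\kappa,\qquad\text{and also}\qquad|\ip{A\phi}\alpha|\le\|\phi\|_\Delta\|\alpha\|_*.
\end{equation}
If $\Pi\alpha=0$, we may replace $\|\phi\|_\Delta$ by $\cE(\phi)^{1/2}$ here. Our resistance and its averages are
\begin{align*}
R(u,v)&:=\|\delta_u-\delta_v\|_*^2,& \bar R(u,w)&:=\sum_vA(w,v)R(u,v),\\
R_1(u)&:=\sum_wA(u,w)\bar R(u,w),& R_2(w)&:=\sum_uA(u,w)\bar R(u,w).
\end{align*}
They are all $O(\kappa)$, and $R(u,u')\le2\bar R(u,w)+2\bar R(u',w)$. The first lemma is a Hardy-type inequality. It may be viewed as a local form of Foster's theorem on the sum of effective resistances.

\begin{lm}\label{lm:hardy}
There is a function $\rho$ on $V$ with $d^{-1}+R_1+R_2\le\rho\lesssim\kappa$ and $A\rho\le12\rho$ such that
\[
\sum_u\rho(u)\phi(u)^2\lesssim\kappa\,\cE(\phi)+\|\phi\|^2/d\qquad\text{for all }\phi.
\]
\end{lm}

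\begin{proof}
For $g\ge0$, let $h(g)$ be the least $h$ such that $\sum_u g(u)\phi(u)^2\le h(\kappa\cE(\phi)+\|\phi\|^2/d)$ for all $\phi$. Taking $\phi=\delta_u$ shows that $g\le2h(g)\kappa$. We have
\[
\sum_{u,v}A^2(u,v)\ip{\phi(u)^2\delta_u-\phi(v)^2\delta_v}{\delta_u-\delta_v}_*
=2\sum_u\phi(u)^2\ip{\delta_u}{(I-A^2)\delta_u}_*\le\frac{2\|\phi\|^2}d.
\]
With $J:=\sum_uR_1(u)\phi(u)^2$, the left side equals
\[
J+\sum_{u,v}A^2(u,v)\big(\phi(u)^2-\phi(v)^2\big)\ip{\delta_v}{\delta_u-\delta_v}_*=J+O\big(\sqrt{\kappa\cE(\phi)J}\big),
\]
by Cauchy--Schwarz. Hence $h(R_1)\lesssim1$.

Next, $\phi(w)^2\le2(A\phi(u))^2+2(\phi(w)-A\phi(u))^2$. Summing this with weights $A(u,w)\bar R(u,w)$ gives $h(R_2)\lesssim1$. Summing it with weights $A(u,w)g(u)$ gives $h(Ag)\le6h(g)$. So we may take $\rho:=\sum_{j\ge0}12^{-j}A^j(d^{-1}+R_1+R_2)$.
\end{proof}

By~\eqref{eq:dual}, differences of $A\phi$ are bounded in terms of $\sqrt R$. We also need a bound that is linear in the resistances.

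\begin{lm}\label{lm:gradient}
Suppose that $\|\psi-\sigma A\psi\|_1\le4$ for some permutation matrix $\sigma$. If $u,u'$ lie in the same class, then
\[
|A\psi(u)-A\psi(u')|\lesssim R(u,u')+R_2(u)+R_2(u')+d^{-1}\log d.
\]
\end{lm}

\begin{proof}
For a closed interval $J$ of length $h$, let $T_J\colon\mathbb R\to J$ be the nearest point map. Every real random variable $Z$ with mean $\mu$ satisfies
\[
\Var T_J(Z)\le\bE\big(T_J(Z)-T_J(\mu)\big)^2\le\int_J\big(\bE|Z-\tau|-|\mu-\tau|\big)\,d\tau,
\]
because the integrand is $2\bE(Z-\tau)_+$ for $\tau\ge\mu$ and $2\bE(Z-\tau)_-$ otherwise. Apply this to $Z=\psi(v)$, where $v$ has law $A(y,\cdot)$, and sum over $y$. The integrands sum to $\sum_v|\psi(v)-\tau|-\sum_v|\sigma A\psi(v)-\tau|\le4$. So $\psi_J:=T_J\circ\psi$ satisfies
\begin{equation}\label{eq:trunc}
\cE(\psi_J)\le4h.
\end{equation}

Fix $y$, let $v,v'$ be independent with law $A(y,\cdot)$, and put $\omega(y):=\bE|\psi(v)-\psi(v')|$. Let $h\ge1/d$ be an integer power of $2$. If $2h\le|\psi(v)-\psi(v')|<4h$, then some $J=[jh,(j+1)h]$ with $j\in\mathbb Z$ lies between the two values. Thus either $|A^2\psi_J(v)-A^2\psi_J(v')|\ge h/2$, or one of $v,v'$ lies in $B_J:=\{|\psi_J-A^2\psi_J|\ge h/4\}$. In the first case $h\lesssim R(v,v')$, by~\eqref{eq:dual} and~\eqref{eq:trunc}. Moreover $|B_J|\le16\cE(\psi_J)/h^2\le64/h$. So the second case is impossible for $h>64$, and otherwise has probability at most
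\[
2\sum_J\bP[v\in B_J]\,\bP[\operatorname{dist}(\psi(v'),J)\le4h]\lesssim\frac1{hd}.
\]
Summing over $h$ gives $\omega(y)\lesssim R_2(y)+d^{-1}\log d$.

Finally, let $J$ have endpoints $A\psi(u)$ and $A\psi(u')$, and length $h$. Then $|A\psi_J(y)-A\psi(y)|\le\omega(y)$ for $y\in\{u,u'\}$. Hence $h\le\omega(u)+\omega(u')+2\sqrt{hR(u,u')}$, which gives the result.
\end{proof}

\subsection{Green's functions}

Let $\sigma$ be an involution of $V$, viewed as a permutation matrix, which swaps the classes if $G$ is bipartite. Put $P:=A\sigma$, so that $P\Pi=\Pi P=\Pi$. Let $W\ge0$ be a matrix with no entries between different classes, whose row and column sums at each $v$ are at most $14\rho(v)$.

\begin{lm}\label{lm:green}
There is an absolute $c_1\in(0,1)$ such that, for $0\le\theta\le c_1/\eps$, the inverse
\[
\cG:=(I-P+\Pi/\ell-\theta W)^{-1}
\]
exists and has the following properties, where $\Gamma:=\cG A$.
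\begin{enumerate}
\item[(i)] $\cG$ is entrywise non-decreasing in $\theta$, has no entries between different classes, and satisfies $\cG\ge\ell\Pi/2$. The column sums of $\theta W\cG$ are at most $1$.
\item[(ii)] The entries of $\cG$ are $O(1)$ and those of $\Gamma$ are $O(\kappa)$.
\item[(iii)] Let $u,u'$ be neighbours of $w$. Put $a:=\delta_u-\delta_{u'}$ and $\eta:=\rho(u)+\rho(u')+\bar R(u,w)+\bar R(u',w)$. Then, for every $v$,
\[
|a^{\mathsf T}\Gamma a|\lesssim\eta,\qquad|a^{\mathsf T}\Gamma\delta_v|\lesssim\sqrt{\kappa\eta},\qquad|\delta_v^{\mathsf T}\Gamma a|\lesssim\eta+d^{-1}\log d.
\]
\end{enumerate}
\end{lm}

\begin{proof}
Since $\cE(\phi)=\|\phi\|^2-\|P^{\mathsf T}\phi\|^2$ and $\cE(\sigma\phi)=\|\phi\|^2-\|P\phi\|^2$, we have
\begin{equation}\label{eq:coercive}
2\ip\phi{(I-P)\phi}\ge\max\{\cE(\phi),\cE(\sigma\phi)\}.
\end{equation}
For $\theta=0$ the inverse is $\cG_0=\ell\Pi+\sum_{j\ge0}(P^j-\Pi)$. The rows of $A$ have norm at most $d^{-1/2}$, so for $j\ge2$ the entries of $P^j-\Pi$ have absolute value at most $(1-\gamma)^{j-2}/d$. Hence the entries of $\cG_0P$ are $O(\kappa)$. Using $P^j\ge0$ for $j<2+\lceil\Lambda/\gamma\rceil$ and the same bound for all other $j$, we also obtain $\cG_0\ge\ell\Pi/2$.

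Let $\psi$ be a column of $\cG_0P$. It has sum $\ell$ and is supported on one class, on which $\ell/n\lesssim\psi\lesssim\kappa$. So $\log\psi$ varies by $O(\Lambda)$ on that class. Also $(I-P)\psi$ has sum zero and $\|(I-P)\psi\|_1\le2$. Summing over this class only, and using $\log s\ge2(1-s^{-1/2})$, we get
\[
\Lambda\gtrsim\ip{(I-P)\psi}{\log\psi}=\sum_{u,v}P(u,v)\psi(v)\log\frac{\psi(v)}{\psi(u)}\ge2\ip{\sqrt\psi}{(I-P)\sqrt\psi}\ge\cE(\sqrt\psi).
\]
Lemma~\ref{lm:hardy} now gives $\ip\rho\psi\lesssim\kappa\Lambda+\ell/d\lesssim\eps$. The same argument with $P^{\mathsf T}$ applies to the rows of $\cG_0P$. As $\cG_0=I+\cG_0P-\Pi$, the column sums of $W\cG_0$ and the row sums of $\cG_0W$ are $O(\eps)$.

For small $c_1$ we thus have $\cG=\sum_{j\ge0}(\theta\cG_0W)^j\cG_0$, and the column sums of $\theta W\cG$ and the row sums of $\theta\cG W$ are at most $1$. This proves (i). It also bounds the entries of $\cG=\cG_0+\theta\cG W\cG_0$.

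By Lemma~\ref{lm:hardy}, $\theta\ip\phi{W\phi}\le14\theta\sum_u\rho(u)\phi(u)^2\lesssim c_1\|\phi\|_\Delta^2$. Together with~\eqref{eq:coercive}, this gives $\ip\phi{\cG^{-1}\phi}\ge\frac14\max\{\|\phi\|_\Delta^2,\|\sigma\phi\|_\Delta^2\}$ for small $c_1$. For $\phi=\Gamma\beta$ the left side is at most $\|\phi\|_\Delta\|\beta\|_*$, so $\|\sigma\phi\|_\Delta\le4\|\beta\|_*$. By~\eqref{eq:dual},
\begin{equation}\label{eq:kernel}
|\alpha^{\mathsf T}P\Gamma\beta|\le4\|\alpha\|_*\|\beta\|_*\qquad\text{for all }\alpha,\beta.
\end{equation}
Now $\Gamma=A+P\Gamma-\Pi\Gamma/\ell+\theta W\Gamma$, and the row sums of $\theta W$ are $O(c_1)$. Considering the largest entry of $\Gamma$ completes (ii). The same identity then shows that $\Gamma(u,v)=(P\Gamma)(u,v)+O(\rho(u))$. Since $\|a\|_*^2\le2\eta\lesssim\kappa$, the first two bounds in (iii) follow from~\eqref{eq:kernel}.

For the third, let $\psi:=\cG^{\mathsf T}\delta_v$. Then $\psi-\sigma A\psi=(I-\Pi)(\delta_v+\theta W^{\mathsf T}\psi)$ has $1$-norm at most $4$, so Lemma~\ref{lm:gradient} applies.
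\end{proof}

\subsection{Ratio estimates}

We can now compare the perfect matchings of a graph before and after two vertices are deleted.

\begin{lm}\label{lm:ratio}
Let $q\ge0$, and suppose that $(q+1)\eps$ is below a small absolute constant.
\begin{enumerate}
\item[(i)] Let $U$ be a union of $q$ disjoint compatible pairs with $\pma(G-U)>0$, and let $z,x\notin U$ be compatible. Then $\pma(G-U-z-x)=(1+O((q+1)\eps))\pma(G-U)$.
\item[(ii)] Let $F(M):=g(|M\cap N|)$, where $|g(j)|\le g_0$ and $|g(j+1)-g(j)|\le g_1$ for all $j\ge0$. For every edge $zx$, the means of $F$ over random perfect matchings of $G$ and of $G-z-x$ differ by $O((g_0+rg_1)\eps)$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\Omega\ne\emptyset$ be the set of matchings of $G-U-z$ which miss exactly one vertex, the hole. Every hole lies in the class of $x$. In this proof, $M$ is a random element of $\Omega$ with hole $u$. Given $M$, choose a vertex $w$ with probability $A(u,w)$. If $w\in U\cup\{z\}$, put $M':=M$ and $u':=u$. Otherwise let $u'$ be the partner of $w$ in $M$, and put $M':=M-wu'+uw$. The map $(M,w)\mapsto(M',w)$ is a probability-preserving involution, which we call \emph{reversal}. A prime denotes the value of a quantity after reversal. Let
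\[
K:=n_*\max_y\bP[u=y]\ge1.
\]

Let $\sigma$ swap the ends of each edge of $M$ and of each of the $q$ pairs. Let it swap $u$ and $z$ if $G$ is bipartite, and fix both otherwise. Let $A_N$ be $A$ with all entries outside $N$ set to zero, and let $B:=c_2A_N/r$. Here $c_2$ is a small absolute constant, and $\eps$ is small in terms of $c_1$ and $c_2$. Implicit constants do not depend on $c_2$ until Claim~\ref{cl:S} has been proved. Define
\[
W\phi(v):=\rho(v)\phi(v)+B\sigma\phi(v)+\sum_yA(v,y)\big(\rho(v)+\bar R(v,y)\big)\phi(y),
\]
omitting the last sum if $G$ is bipartite. By Lemma~\ref{lm:hardy}, this matrix meets the requirements of Lemma~\ref{lm:green}. For $\theta\in\{0,c_1/\eps\}$ put
\[
f:=n_*P\delta_x,\qquad\Phi:=\cG f,\qquad\zeta:=1+c_2\theta.
\]
Note that $\zeta\eps\le\eps+c_2$ is small. The function $\Phi$ vanishes outside the class of $x$. On this class, Lemma~\ref{lm:green} gives
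\begin{equation}\label{eq:Phi}
\ell/2\le\Phi\lesssim n\kappa,\qquad(I-P)\Phi=f-1+\theta W\Phi-\theta\Pi W\Phi,\qquad0\le\theta\Pi W\Phi\le1.
\end{equation}
Also $f(u)=n_*\bP[\sigma w=x\mid M]$. The event $\sigma w=x$ implies $u'=x$, and the converse holds unless $u=x$ and $w\in U\cup\{z\}$. Hence
\begin{equation}\label{eq:f}
0\le n_*\bP[u=x]-\bE f(u)\le(2q+1)K/d.
\end{equation}

Let $\cB$ be the event that $w\in U\cup\{z\}$ or $x\in\{u,u',w\}$. It is invariant under reversal, and $\bP[\cB]\lesssim(q+1)K/n$. Put $Y:=\Phi(u)-\Phi(u')$ outside $\cB$ and $Y:=0$ on $\cB$. Let $\Sigma:=\Phi(u)+\Phi(u')+\Phi(w)$, let $a,\eta$ be as in Lemma~\ref{lm:green}(iii), and define
\[
S:=\bE[W\Phi(u)],\qquad T:=\bE[\eta\Sigma\mathbf 1_{\cB^c}],\qquad D:=\bE[Y_+^2/\Phi(u)].
\]

Outside $\cB$ we have $f'=f$ and $\sigma'-\sigma=ab^{\mathsf T}+ba^{\mathsf T}$, where $b=\delta_w-\delta_z$ if $G$ is bipartite and $b=\delta_w-\frac12(\delta_u+\delta_{u'})$ otherwise. In both cases $|b^{\mathsf T}\Phi|\le\Sigma$. The resolvent identity gives
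\[
\Phi'-\Phi=(\Gamma'+\theta\cG'B)\big((b^{\mathsf T}\Phi)\,a+Yb\big).
\]
The entries of $\theta\cG'B$ are $O(c_2\theta/d)=O(\zeta\eta)$, and $Y+Y'=-a^{\mathsf T}(\Phi'-\Phi)$. So, outside $\cB$, Lemma~\ref{lm:green} yields
\begin{align}
|Y+Y'|&\lesssim\zeta\eta\Sigma+\sqrt{\kappa\eta}\,|Y|,\label{eq:anti}\\
|\Phi'(u')-\Phi(u')|&\lesssim(\zeta\eta+d^{-1}\log d)\Sigma+\kappa|Y|.\label{eq:change}
\end{align}
It also yields $\|\Phi'-\Phi\|_\infty\lesssim\zeta\kappa\Sigma$, so that $\Sigma'\asymp\Sigma$.

\begin{claim}\label{cl:T}
$T\lesssim S+\kappa D$ and $\bE|Y+Y'|\lesssim\zeta(S+\kappa D)$.
\end{claim}

\begin{proof}[Proof of Claim]
If $Y<0$, then $|Y|\le Y'_++|Y+Y'|$, and so $|Y|\lesssim Y'_++\zeta\eta\Sigma$ by~\eqref{eq:anti}. By reversal, $\bE[Y^2/\Sigma]\lesssim D+\zeta^2\kappa T$. Cauchy--Schwarz gives
\[
J:=\bE\big[\sqrt{\kappa\eta}\,|Y|\big]\lesssim\sqrt{\kappa TD}+\zeta\kappa T.
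\]
Using reversal again, together with $\Sigma\le2\Phi(u)+\Phi(w)+|Y|$ outside $\cB$, we get
\[
T\lesssim\bE\big[(\rho(u)+\bar R(u,w))\Sigma\mathbf 1_{\cB^c}\big]\lesssim S+J.
\]
As $\zeta\kappa$ is small, it follows that $T,J\lesssim S+\kappa D$. Now apply~\eqref{eq:anti}.
\end{proof}

For any function $F$ on $\Omega$, we have
\[
\bE[F\cdot(I-P)\Phi(u)]=\bE[F\cdot(\Phi(u)-\Phi(\sigma w))]=\bE[FY]+O\big(\|F\|_\infty(q+1)\kappa K\big).
\]
Moreover $\bE[FY]=\bE[FY_+]-\bE[F'Y'_-]$ and $|Y'_--Y_+|\le|Y+Y'|$. Therefore
\begin{equation}\label{eq:stein}
\bE[F\cdot(I-P)\Phi(u)]=\bE[(F-F')Y_+]+\|F\|_\infty\,O\big(\zeta(S+\kappa D)+(q+1)\kappa K\big).
\end{equation}

\begin{claim}\label{cl:D}
$\kappa D\lesssim S+\eps K$.
\end{claim}

\begin{proof}[Proof of Claim]
Take $F:=\log(2\Phi(u)/\ell)$, so that $0\le F\lesssim\Lambda$. By~\eqref{eq:Phi} and~\eqref{eq:f}, the left side of~\eqref{eq:stein} is at most $O(\Lambda(K+\theta S))$. Since $F-F'\ge1-\Phi'(u')/\Phi(u)$, inequality~\eqref{eq:change} gives
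\[
(F-F')Y_+\ge\frac{Y_+^2}{2\Phi(u)}-C\Big(\zeta\eta+\frac{\log d}d\Big)\frac{\Sigma Y_+}{\Phi(u)}.
\]
Recall that $Y_+\le\Phi(u)$ and $\eta\ge1/d$. The term with $\zeta\eta$ has expectation $O(\zeta T)$. If $n\ge d^{3/2}$, then $\log d\lesssim\Lambda$, and the term with $\log d$ has expectation $O(\Lambda T)$. If $n<d^{3/2}$, then $\Sigma/\Phi(u)\lesssim n/d\le\sqrt d$ by~\eqref{eq:Phi}, and so
\[
C\frac{\log d}d\,\frac{\Sigma Y_+}{\Phi(u)}\le\frac{Y_+^2}{4\Phi(u)}+\frac{C^2\log^2d}{d^2}\,\frac{\Sigma^2}{\Phi(u)}\le\frac{Y_+^2}{4\Phi(u)}+O(\eta\Sigma).
\]
In both cases, \eqref{eq:stein} and Claim~\ref{cl:T} give $D\lesssim\Lambda(K+\theta S+\zeta S+\zeta\kappa D)$. Multiply by $\kappa$, and use that $\theta\eps\le1$ and that $\zeta\eps$ is small.
\end{proof}

\begin{claim}\label{cl:S}
$S\lesssim\eps K$.
\end{claim}

\begin{proof}[Proof of Claim]
As $S$ is non-decreasing in $\theta$, we may assume that $\theta=c_1/\eps$. Take $F=1$ in~\eqref{eq:stein}. By~\eqref{eq:Phi}, the left side is at least $\theta S-2$. Claim~\ref{cl:D} therefore gives $\theta S\lesssim K+\zeta S\le K+2c_2\theta S$. For small $c_2$ this implies $\theta S\lesssim K$.
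\end{proof}

From now on $\theta=0$. By the claims, \eqref{eq:stein} becomes
\begin{equation}\label{eq:final}
\bE[Ff(u)]=\bE F+\bE[(F-F')Y_+]+O\big(\|F\|_\infty(q+1)\eps K\big).
\end{equation}
Taking $F=1$ and using~\eqref{eq:f}, we obtain $n_*\bP[u=x]=1+O((q+1)\eps K)$. This holds for every $x\notin U$ compatible with $z$, so $K\le2$. Now $\bP[u=x]$ is proportional to $\pma(G-U-z-x)$, and
\[
\pma(G-U)=\sum_{y\notin U}A(z,y)\pma(G-U-z-y).
\]
Since $\sum_{y\in U}A(z,y)\le2q/d$, this proves (i).

For (ii), let $U=\emptyset$. We have $|F-F'|\le g_1$, and $F=F'$ unless $w\ne z$ and one of $uw,u'w$ lies in $N$. The first two terms in the definition of $W$ give
\[
\bE\big[(\Phi(u)+\Phi(\sigma w))\mathbf 1_{uw\in N}\big]\lesssim rS\lesssim r\eps.
\]
By reversal and Claim~\ref{cl:T}, it follows that
\[
\bE[|F-F'|Y_+]\le g_1\bE\big[(|Y|+|Y'|)\mathbf 1_{uw\in N}\big]\lesssim g_1r\eps.
\]
Part (i) with $q=1$ shows that, given $u=x$, every edge $e$ lies in $M$ with probability at most $2A(e)$. So by reversal, $n_*\bE[|F-F'|\mathbf 1_{u'=x}]\lesssim g_1r/d$. Arguing as for~\eqref{eq:f}, we conclude that
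\[
\bE[Ff(u)]=n_*\bE[F\mathbf 1_{u=x}]+O((g_0+rg_1)/d).
\]
Hence~\eqref{eq:final} gives $\bE[F\mid u=x]=\bE F+O((g_0+rg_1)\eps)$ for every neighbour $x$ of $z$. The left side is the mean of $F$ in $G-z-x$. Conditioning on the partner of $z$ shows that the mean of $F$ in $G$ is within $O(g_1r/d)$ of a convex combination of these means. This proves (ii).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:edge} and~\ref{thm:main}}\label{sec:deduce}

In the weighted setting, $d^{-q}$ is replaced by the weight of $Q$, and $\lambda:=\sum_{e\in N}A(e)$.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The edges leaving a set of size $s\le n/2$ have weight at least $s(1-(s-1)/d)\ge1$ if $1\le s\le d$, and at least $\gamma s/2\ge1$ if $s>d$. By Edmonds' theorem~\cite{Edm}, a fractional perfect matching in which every odd cut has weight at least $1$ is a convex combination of perfect matchings. So $\pma(G)>0$. Finally, $\bP[Q\subseteq M]$ is the weight of $Q$ times $\pma(G-V(Q))/\pma(G)$, and we apply Lemma~\ref{lm:ratio}(i) once for each edge of $Q$.
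\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound is trivial unless $\eps$ is small. Let $X:=|M\cap N|$, and let $J$ be a set of non-negative integers. We use the Stein--Chen method. By \cite[Lemma~1.1.1]{BHJ}, there is a function $g$ such that, for all $j\ge0$,
\[
\lambda g(j)-jg(j-1)=\mathbf 1_J(j)-\Po(\lambda)(J),\qquad|g(j)|\le\lambda^{-1/2},\qquad|g(j+1)-g(j)|\le\lambda^{-1}.
\]
Thus
\[
\bP[X\in J]-\Po(\lambda)(J)=\sum_{e\in N}\Big(A(e)\,\bE g(X)-\bP[e\in M]\,\bE[g(X-1)\mid e\in M]\Big).
\]
By Lemma~\ref{lm:ratio}, the term for $e$ is $A(e)\cdot O((\lambda^{-1/2}+r\lambda^{-1})\eps)$. Summing over $e$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}

Theorem~\ref{thm:edge} shows that (i) implies (ii). For the converse, suppose that (ii) holds and that $\gamma d$ is bounded along a subsequence. In this subsection, constants may depend on $\delta$ and on that bound. We first find a set $D$ of $O(d)$ edges which is a cut or the complement of a cut. This is an elementary case of the improved Cheeger inequalities of~\cite{KLLOT}. Note that a vertex set with $O(d)$ leaving edges has size $O(1)$ or more than $d/2$.

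Take $\phi\perp\mathbf 1$ with $\|\phi\|^2=n$ and $A\phi=\tau(1-\gamma)\phi$, where $\tau=\pm1$, and $\tau=1$ if $G$ is bipartite. Then
\[
\|\phi\|_\infty\le2\sqrt{n/d},\qquad\sum_{uv\in E(G)}(\phi(u)-\tau\phi(v))^2=\gamma dn=O(d).
\]
We may assume that $\phi\ge1/2$ at $\Omega(n)$ vertices. Let $\eta:=\delta/100$. Outside a set $V_0$ of $O(1)$ vertices, each $v$ has at least $d/2$ neighbours $u$ with $|\phi(u)-\tau\phi(v)|\le\eta$. So the values $|\phi(v)|$ with $v\notin V_0$ are covered by at most $2/\delta$ intervals of length $4\eta$. Choose $s\in(1/4,1/2)$ at distance at least $\eta$ from all these values.

If $\tau=1$, then $\{\phi>s\}$ defines a cut with $O(d)$ edges and both sides of linear size. If $\tau=-1$, then $O(d)$ edges leave $\{|\phi|>s\}$. Either this is again such a cut, or $|\phi|>s$ at all but $O(1)$ vertices. In the last case, the sign of $\phi$ defines a cut containing all but $O(d)$ edges. This gives $D$.

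While some vertex has degree more than $d/2$ in $D$, move it to the other side. This decreases $|D|$. At the end $D\ne\emptyset$: in the case of a cut both sides remain large and $G$ is connected, and in the other case $G$ is not bipartite. The parity of $X:=|M\cap D|$ is the same for all perfect matchings. We obtain a contradiction by showing that $X$ takes both values $0$ and $1$.

Pass to a subsequence on which $|D|/d\to\mu$. If $\mu=0$, then (ii) gives $0<\bE X=o(1)$ and $\bE[X(X-1)]=o(\bE X)$, which suffices. So let $\mu>0$. Direct each edge of $D$ towards an end of largest degree in $D$, and let $p_vd$ be the indegree of $v$. All outdegrees are at most $\sqrt{2|D|}$, so only $O(d^{3/2})$ pairs of intersecting edges have distinct heads. By (ii), each factorial moment of $X$ is therefore within $o(1)$ of that of a sum of independent Bernoulli variables with parameters $p_v\le1/2$. This sum takes each of the values $0$ and $1$ with probability bounded away from zero. By the Bonferroni inequalities, so does $X$.\qed

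\subsection{Proof of Theorem~\ref{thm:sharp}}

We construct a graph from $\Theta(\log n)$ layers. Every fourth layer consists of complete bipartite graphs and introduces a bias of order $1/k$, always in the same direction. Let $m_j(H)$ be the number of matchings with $j$ edges in $H$.

\begin{lm}\label{lm:layer}
Let $H$ be biregular bipartite with degrees $D_0,D_1$, or regular of degree $D_0=D_1$. Suppose that $e(H)\ge d^3$ and $j=(1+O(d^{-2}))e(H)/d$, and write
\[
\frac{m_{j+1}(H)}{m_j(H)}=\frac{(d-D_0)(d-D_1)}d\exp(\beta).
\]
If $D_0,D_1\le2d/3$, then $|\beta|\lesssim1/d$. If $H$ is a disjoint union of copies of $K_{d-k,d-k}$, then $\beta\gtrsim1/k$.
\end{lm}

\begin{proof}
Choose a matching of $H$ with probability proportional to $x^{\text{size}}$. Its size is a sum of independent Bernoulli variables~\cite{HL}, so its law is log-concave and its modes are within $1$ of the mean~\cite{Dar}. Hence $m_{j+1}/m_j\ge1/x$ if the mean is at least $j+2$, and $m_{j+1}/m_j\le1/x$ if the mean is at most $j-1$.

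For the first statement we use the recursion over paths, as in~\cite{KK}. Let $p=(1\pm0.1)/d$, put $\alpha_h:=pD_{h\bmod2}\le3/4$, and take $x:=p/((1-\alpha_0)(1-\alpha_1))$. For a path $\pi=v_0\dots v_h$ starting on the side of degree $D_0$, let $(1-\alpha_h)e^{\xi_\pi}$ be the probability that the random matching of $H-\{v_0,\dots,v_{h-1}\}$ misses $v_h$. Expanding at $v_h$ gives
\[
e^{-\xi_\pi}=1-\alpha_h+p\sum_{\pi'}e^{\xi_{\pi'}},
\]
where $\pi'$ runs over the one-step extensions of $\pi$. Their number is between $D_{h\bmod2}-h$ and $D_{h\bmod2}$. Hence $|\xi_\pi|\le\log4$, and the maximum $s_h$ of $|\xi_\pi|$ over paths of length $h$ satisfies $s_h\le\frac{12}{13}s_{h+1}+O(h/d)$. So $s_0,s_1=O(1/d)$. Each edge $v_0v_1$ thus has probability $p\exp(\xi_{v_0}+\xi_{v_0v_1})=(1+O(1/d))p$. Now take $p=(1+C/d)/d$ and $p=(1-C/d)/d$ for a large constant $C$.

For the second statement, choose $x$ so that the mean size is $j+2$, and put $a:=d-k$. In one component, the number $Z$ of missed vertices on one side has mean $\mu=ak/d+O(1/d)$, and
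\[
\frac{\bP[Z=y+1]}{\bP[Z=y]}=\frac{a-y}{x(y+1)^2}.
\]
For $|y-\mu|\le\sqrt k$, consecutive ratios differ by a factor $1+O(1/k)$. So all probabilities in this range are comparable with the largest one, and $\Var Z\gtrsim k$. The formula also gives $x\bE Z^2=a-\mu$. Hence
\[
\frac1x=\frac{\mu^2+\Var Z}{a-\mu}\ge\frac{k^2}d\big(1+\Omega(1/k)-O(1/d)\big),
\]
which suffices because $d/k=3t$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{The construction.} We use disjoint sets $V_0,\dots,V_L$ of sizes $n_0,\dots,n_L$, where $L\equiv1\pmod 4$. Let $g:=2\lambda d(d-k)$. Let $H_0$ be the disjoint union of $d^2g$ copies of $K_{d/3,d}$ and $g$ copies of $K_{d/3,d-1}$, with the small sides forming $V_0$ and the large sides forming $V_1$. Let $N^*$ be a perfect matching on the $gd/3$ vertices of degree $d-1$.

For $1\le i<L$, let $H_i$ be a biregular graph between $V_i$ and $V_{i+1}$, as follows.
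\[
\begin{array}{c|c|c|c|l}
i\bmod4&\text{degree in }V_i&\text{degree in }V_{i+1}&n_{i+1}/n_i&H_i\\\hline
1&2d/3&k&2t&\text{expander}\\
2&d-k&d-k&1&\text{copies of }K_{d-k,d-k}\\
3&k&d/3&1/t&\text{expander}\\
0&2d/3&d/3&2&\text{copies of }K_{d/3,2d/3}
\end{array}
\]
For the expanders, take a connected non-bipartite $k$-regular graph with gap at least $1/2$ on the smaller side. Regard the larger side as $2t$ or $t$ copies of the smaller one, and join each vertex of the smaller side to all copies of its neighbours. Let $H_L$ be a connected non-bipartite $(2d/3)$-regular graph on $V_L$ with gap at least $1/2$. Such graphs exist, since with high probability a random $D$-regular graph on at least $D^{3/2}$ vertices has all eigenvalues but one of order $O(\sqrt D)$~\cite{CGJ}.

Independently for each $i\ge1$, relabel the vertices of $H_i$ in $V_i$ by a uniformly random permutation. Then $G:=N^*\cup H_0\cup\dots\cup H_L$ is $d$-regular, and every $n_i$ is even. Choose $L$ maximal such that $G$ has order $n\le m$. As $n_1\le4\lambda d^5$, we have $n\ge m/5$ and $L\asymp\log n$.

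\emph{The gap.} We show that $\gamma\asymp k/d$ for every outcome, so that $\eps\asymp L/k$. The vertex set of one copy of $K_{d-k,d-k}$ gives the upper bound.

For the lower bound, let $\tau=\pm1$ and $\cD:=k^{-1}\sum_{uv\in E(G)}(\phi(u)-\tau\phi(v))^2$. Let $\mu_i$ be the mean of $\phi$ on $V_i$, and put $\mu_{L+1}:=\mu_L$. If $\tau=1$, shift $\phi$ so that $\mu_L=0$. It suffices to show that $\|\phi\|^2\lesssim\cD$. The graphs $H_i$ with $i$ odd give $\sum_{i\ge1}\sum_{v\in V_i}(\phi(v)-\mu_i)^2\lesssim\cD$. Let $w_i:=tn_14^{i/4}$, so that $n_i\lesssim w_i\lesssim e(H_i)/k$. Jensen's inequality gives $\sum_{i=1}^Lw_i(\mu_i-\tau\mu_{i+1})^2\lesssim\cD$, and in particular $w_L\mu_L^2\lesssim\cD$. As the $w_i$ grow geometrically, telescoping and Cauchy--Schwarz yield $\sum_{i=1}^Lw_i\mu_i^2\lesssim\cD$. Finally, the edges of $H_0$ give $\sum_{V_0}\phi^2\lesssim\cD+\sum_{V_1}\phi^2$, as required.

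\emph{The bias.} For $I\subseteq N^*$, let $Z(I)$ be the expected number of perfect matchings of $G$ which meet $N^*$ exactly in $I$. Put $j_0:=n_0-2|I|$ and $j_i:=n_i-j_{i-1}$. The edges of such a matching in $H_i$ cover $j_i$ vertices of $V_i$. Hence
\[
Z(I)=Z_0(I)\cdot\prod_{i=1}^{L-1}\frac{m_{j_i}(H_i)}{\binom{n_i}{j_i}}\cdot\frac{m_{j_L/2}(H_L)}{\binom{n_L}{j_L}},
\]
where $Z_0(I)$ counts the matchings of $H_0$ which cover exactly $V_0\setminus V(I)$ in $V_0$. For $i\ge1$, let $a_i$ be the degree of $H_i$ on $V_i$. By induction,
\[
|j_i-a_in_i/d|=\big|g/3-2|I|\big|\le gd.
\]
Both $a_in_i/d$ and $n_i-a_in_i/d$ are at least $gd^3/3$, so Lemma~\ref{lm:layer} applies for every $I$. For $1\le i<L$, raising $j_i$ by one therefore multiplies the $i$th factor by $(a_ia_{i+1}/d)\exp(\beta_i+O(1/d))$, where $\beta_i$ is as in that lemma.

Adding an edge $e$ to $I$ raises $j_i$ by two for odd $i$ and lowers it by two for even $i$. The terms $a_ia_{i+1}/d$ cancel, because $a_1=a_L$. The factor $Z_0$ is divided by at least $(2d/3)^2$, and the last factor is multiplied by $(4d/9)\exp(O(1/d))$. Thus, for some absolute $c'>0$,
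\[
\frac{Z(I\cup\{e\})}{Z(I)}\le d^{-1}\exp\big(O(L/d)-\Omega(L/k)\big)\le p:=d^{-1}\exp(-c'L/k).
\]

Choose $I$ with probability proportional to $Z(I)$. Conditionally on all the other edges, each $e\in N^*$ lies in $I$ with probability at most $p/(1+p)\le1-\exp(-p)$. So $\bP[e\in I]\le p$, and for any $N\subseteq N^*$ with $\lambda d$ edges, $|I\cap N|$ is stochastically dominated by $\Po(\lambda dp)$.

The law of $I$ is a mixture of the laws of $M\cap N^*$ over the outcomes $G$ that have a perfect matching. Hence some such outcome satisfies (i), and some such outcome satisfies $\bP[|M\cap N|\ge\lambda]\le\bP[\Po(\lambda dp)\ge\lambda]$. The latter gives (ii), because the derivative of $\bP[\Po(s)\ge\lambda]$ in $s$ is $\bP[\Po(s)=\lambda-1]\gtrsim\lambda^{-1/2}$ for $\lambda-\sqrt\lambda/2\le s\le\lambda$.
\end{proof}

\section{Conclusion}

We have seen that $\log(2n/d)/(\gamma d)$ governs how evenly a random perfect matching of a regular graph is distributed in the worst case. We finish with an extension and some questions.

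\subsection{Irregular graphs}

Let $G$ be any connected graph of even order whose fractional perfect matching of maximum entropy is positive on every edge. By Lagrange multipliers, it has the form $A(u,v)=y_uy_v$ on the edges. All perfect matchings then have the same weight, so the weighted results of Section~2 concern the uniform distribution. Let $1/d$ be the largest entry of $A$, and suppose that $\eps$ is small. We obtain $\bP[e\in M]=(1+O(\eps))A(e)$, and Theorem~\ref{thm:main} holds with $\lambda=\sum_{e\in E(N)}A(e)$. For instance, if $G$ has minimum degree at least $(1/2+\delta)n$ for a fixed $\delta>0$, then $A$ has entries $O(1/n)$ and a constant gap (see~\cite{Yi}), so $\eps=O(1/n)$.

\subsection{Open problems}

Theorem~\ref{thm:sharp} establishes the optimality of our error terms when $n$ is at least a fixed power of $d$. For linear degree, Theorem~\ref{thm:dense} gives the exact threshold. We have not constructed matching examples in the range in between. We also do not know whether the factor $r$ in Theorem~\ref{thm:main} is optimal for all $n$, $d$ and $\gamma$. Finally, an individual sparse graph may have equal edge probabilities although $\eps$ is large, as the hypercube shows. It would be interesting to find a local condition which explains such cases.

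\end{document}
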